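# A short proof that the discrete and exact Riemannian Delaunay complexes coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riemannian Voronoi diagram of a set of sites can be approximated by coloring each vertex of a fine triangulation with its closest site. Boissonnat, Rouxel-Labbé and Wintraecken gave conditions under which the two diagrams have the same dual complex. We give a short proof of their theorem, in every dimension and directly for a variable metric. It uses Kakutani's fixed point theorem and one averaged inequality between squared distances. The conditions we obtain are explicit and do not involve the separation of the sites. We also correct the published bound on the edge length in two respects. In particular, this bound must decrease with the dimension, and ours does so at the optimal rate.

## 1 Introduction

*Anisotropic triangulations* have simplices whose size and orientation follow a prescribed metric field. A natural way to obtain one is to dualize a Voronoi diagram. Labelle and Shewchuk [9] do so with a simplified distance, since the diagram of the geodesic distance is hard to compute. Boissonnat, Rouxel-Labbé and Wintraecken [5] keep the geodesic distance and discretize the domain: they color the vertices of a dense triangulation, the *canvas*, with their closest sites, and record which colors meet in a canvas simplex. Related constructions are the planar digital Voronoi diagrams of Cao et al. [6] and the graph induced complex of Dey et al. [7].

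The main theorem of [5] asserts that this procedure returns exactly the Riemannian Delaunay complex when the sites are power protected, the metric varies slowly and the canvas is fine. Its proof, the only one we know of, first treats the Euclidean case by building around each Voronoi vertex a deformed simplex to which Sperner's lemma applies. It then passes to a general metric through bounds on heights, dihedral angles and the displacement of Voronoi vertices, in the manner of the stability theory of Boissonnat, Dyer and Ghosh [2].

The proof given here needs none of these constructions or bounds. It rests on two facts.

* The straight simplices of either complex cover the domain.
* If a protected simplex covers the barycenter of a simplex $\sigma$ of either complex, then $\sigma$ is one of its faces.

The first is a standard fixed point argument, and takes the place of Sperner's lemma. The second is a quantitative form of the classical characterization of Delaunay simplices as optimal convex combinations of sites (see Rajan [10]). Protection has been used before to identify a Euclidean witness complex with the Delaunay complex [3], and a loss linear in the dimension already appears when protection is passed from simplices to their faces [3, 4].

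Sections 2 and 3 contain the definitions, Section 4 the theorem and Section 5 its whole proof. The appendices only compare our constants with those of [5]. Numbers of statements and values of constants refer to the arXiv version of that paper.

## 2 Riemannian geometry

### 2.1 Metric and distortion

Let $\Omega\subseteq\mathbb R^n$ be an open domain with a continuous Riemannian metric field $g$ and geodesic distance $d_g$. Freezing the field at a point $p$ gives the Euclidean norm $\|v\|_{g(p)}=\sqrt{v^tg(p)v}$. The *distortion* between $g$ and $g(p)$ on a set $U\subseteq\Omega$ is at most $\psi\ge1$ if
$$\psi^{-1}\|x-x'\|_{g(p)}\le d_g(x,x')\le\psi\,\|x-x'\|_{g(p)}\qquad\text{for all }x,x'\in U .$$
In that case
$$\bigl|\,d_g(x,x')^2-\|x-x'\|_{g(p)}^2\,\bigr|\le(\psi^2-1)\,\|x-x'\|_{g(p)}^2 .\tag{1}$$

### 2.2 Power protected nets

Let $\mathcal P\subset\Omega$ be a set of *sites*, finite or at least finite in every geodesic ball. It is an *$\varepsilon$-sample* if $d_g(x,\mathcal P)<\varepsilon$ for all $x\in\Omega$. It is an *$(\varepsilon,\mu)$-net* if, in addition, distinct sites are at least $\mu$ apart.

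The Voronoi cell $V_g(p)$ consists of the points that have $p$ among their closest sites. A *$k$-simplex* is a set of $k+1$ sites, not necessarily affinely independent. The *Riemannian Delaunay complex* $\mathrm{Del}_g(\mathcal P)$ consists of the simplices whose Voronoi cells have a common point.

Let $0<\delta\le\varepsilon$. Following [1], the set $\mathcal P$ is *$\delta$-power protected* if every $n$-simplex $\tau$ of $\mathrm{Del}_g(\mathcal P)$ has a center $c\in\bigcap_{q\in\tau}V_g(q)$ such that
$$d_g(c,p)^2\ge d_g(c,q)^2+\delta^2\qquad\text{for all }q\in\tau,\ p\in\mathcal P\setminus\tau .\tag{2}$$

## 3 Discrete Riemannian structures

The *canvas* $\mathcal C$ is a locally finite triangulation of $\Omega$, and $e_{\mathcal C}$ is the supremum of its Euclidean edge lengths. Each canvas vertex receives one of its closest sites as its *color*, with ties broken arbitrarily.

The discrete Voronoi cell of a site $p$ is made of the canvas simplices that have a vertex of color $p$. A canvas simplex *witnesses* $\sigma\subseteq\mathcal P$ if it belongs to the cells of all the sites of $\sigma$, that is, if all these sites occur among its colors. The witnessed simplices form the *discrete Riemannian Delaunay complex* $\mathrm{Del}^{\mathrm d}_g(\mathcal P)$.

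## 4 Equivalence of the discrete and exact structures

For a site $p$, let $U_p=\{x:\|x-p\|_{g(p)}\le6\varepsilon\}$. When $U_p\subseteq\Omega$, let $\psi_p$ bound the distortion between $g$ and $g(p)$ on $U_p$, and put
$$\ell_p=\frac{\delta^2-26(n+2)(\psi_p^2-1)\,\varepsilon^2}{\max(n,4)\,\varepsilon}.$$
We call $p$ *admissible* if $U_p\subseteq\Omega$, $\ell_p>0$, and every canvas simplex meeting $U_p$ has diameter at most $\ell_p/2$ for $\|\cdot\|_{g(p)}$.

**Theorem 4.1.** *Let $\mathcal P$ be a $\delta$-power protected $\varepsilon$-sample of $\Omega$ with respect to $g$. Suppose that every site $p$ satisfies $U_p\subseteq\Omega$, $\ell_p>0$ and*
$$e_{\mathcal C}\le\min_i\Bigl(\frac1{\sqrt{\lambda_i}}\Bigr)\,\frac{\ell_p}{2},$$
*where the $\lambda_i$ are the eigenvalues of $g(p)$. Then $\mathrm{Del}^{\mathrm d}_g(\mathcal P)=\mathrm{Del}_g(\mathcal P)$.*

*More generally, if $o$ is a site and all the sites in $U_o$ are admissible, then the two complexes have the same simplices containing $o$.*

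The hypotheses of the first assertion make every site admissible, so only the second needs a proof. As in [5, Remark 4.2], boundary effects are set aside: in a domain with boundary, the second assertion applies away from it. Closed manifolds are covered in Section 6.

The condition $\ell_p>0$ is the requirement of [5] that $\varepsilon$ be small and $\delta$ large compared with the distortion. If $g$ is Lipschitz on $\mathbb R^n$ with eigenvalues bounded away from zero, then $\psi_p=1+O(\varepsilon)$. For a fixed ratio $\delta/\varepsilon$, the condition then holds as soon as $\varepsilon$ is small enough.

**Remark 4.2.** Theorem 4.1 is Theorem 5.1 of [5], with $\ell_p$ in the role of the length called $\ell_0$ there, and without the further restriction of the edges by $\mu/3$. Two differences in the bound are unavoidable.

* The factor $\min_i\sqrt{\lambda_i}$ printed in [5] has to be $\min_i(1/\sqrt{\lambda_i})$ (Appendix A).
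* The value of $\ell_0$ computed in [5] is $\delta^2/(4\varepsilon)$ in the Euclidean case, whatever the dimension. With that value the statement is false for every $n\ge7$ (Appendix B).

For $n\le4$ we have $\ell_p\ge\ell_0$, so the numerical value of [5] is recovered as well. For $n\ge5$ we have $\ell_p\ge\frac4n\ell_0$. We do not decide whether the factor $\frac4n$ can be removed when $n$ is $5$ or $6$.

## 5 Equality of the Riemannian Delaunay complexes

Fix an admissible site $o$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $g(o)$, and set
$$d=d_g,\qquad \psi=\psi_o,\qquad h=\ell_o/2,\qquad \rho=\psi\varepsilon+h,\qquad B(r)=\{x:|x-o|\le r\}.$$
By definition of $\ell_o$,
$$2\max(n,4)\,\varepsilon h+26(n+2)(\psi^2-1)\varepsilon^2=\delta^2\le\varepsilon^2 .$$
In particular $8h+8(\psi-1)\varepsilon\le\varepsilon$, so $\rho\le\frac98\varepsilon$ and $B(5\rho)\subseteq U_o$. Since $\frac98\sqrt{2n(n+1)}<2\max(n,4)$ and $20(\frac98)^2<26$, we also get
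$$\sqrt{2n(n+1)}\,h\rho+20(n+2)(\psi^2-1)\rho^2<\delta^2 .\tag{3}$$

Next, observe that
$$x\in B(4\rho)\ \text{ and }\ d(x,x')<\varepsilon\quad\Longrightarrow\quad|x-x'|<\psi\varepsilon .\tag{4}$$
Otherwise a path of length less than $\varepsilon$ from $x$ to $x'$ would contain a point $z$ with $|x-z|=\psi\varepsilon$. This point lies in $U_o$, so $d(x,z)\ge\varepsilon$, a contradiction.

Finally, let $\sigma=\{p_1,\dots,p_m\}$ be a simplex of either complex, with $p_1=o$. There are points $v_i\in V_g(p_i)$ that either all coincide or are vertices of one canvas simplex. By (4), $v_1\in B(\psi\varepsilon)$. Hence $|v_i-v_j|\le h$ and $v_i\in B(\rho)$ for all $i,j$. Applying (4) to $v_j$ and $p_j$ gives
$$|v_i-p_j|\le\rho\qquad\text{for all }i,j .\tag{5}$$
In particular, $\sigma$ and its *barycenter* $\frac1m\sum_ip_i$ lie in $B(2\rho)$.

### 5.1 Covering by straight simplices

We recall the fixed point theorem that we use.

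**Theorem 5.1** (Kakutani [8])**.** *Let $K\subset\mathbb R^n$ be non-empty, compact and convex. Let $G$ assign to each $x\in K$ a non-empty convex set $G(x)\subseteq K$. If the graph of $G$ is closed, then $x\in G(x)$ for some $x\in K$.*

Call a simplex *full* if it consists of $n+1$ affinely independent sites.

**Lemma 5.2.** *Every $y\in B(2\rho)$ lies in the convex hull of a simplex of $\mathrm{Del}^{\mathrm d}_g(\mathcal P)$, and in the convex hull of a full simplex of $\mathrm{Del}_g(\mathcal P)$. Both simplices can be chosen in $B(4\rho)$.*

*Proof.* Let $K=\{x:|x-y|\le\rho\}\subseteq B(3\rho)$. For $x\in K$ we define a convex set $F(x)$ in one of two ways.

* For the discrete complex, write $x$ in barycentric coordinates in a canvas simplex and replace each vertex by its color. Let $F(x)$ consist of the resulting point, which depends continuously on $x$.
* For the exact complex, let $F(x)$ be the convex hull of the sites closest to $x$. We have $F(x')\subseteq F(x)$ for all $x'$ near enough to $x$.

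In both cases $F$ has a closed graph, and $F(x)$ lies in the convex hull of a simplex of the complex concerned. By (4), the vertices of this simplex are within $\rho$ of $x$, and so belong to $B(4\rho)$. It follows that $G(x)=y+x-F(x)$ is contained in $K$. At a fixed point of $G$ we have $y\in F(x)$.

It remains to make the exact simplex full. By Carathéodory's theorem, $B(2\rho)$ is covered by the convex hulls of the affinely independent simplices of $\mathrm{Del}_g(\mathcal P)$ contained in $B(4\rho)$. There are finitely many of these hulls, and those of dimension less than $n$ have measure zero. The union of the others is closed and contains a dense subset of $B(2\rho)$, so it contains $B(2\rho)$. ∎

### 5.2 Barycenters and protection

**Lemma 5.3.** *Let $\sigma$ be a simplex of either complex that contains $o$ and has at most $n+2$ vertices. Let $\tau$ be an $n$-simplex of $\mathrm{Del}_g(\mathcal P)$. If the barycenter $y$ of $\sigma$ lies in the convex hull of $\tau\cap B(4\rho)$, then $\sigma\subseteq\tau$.*

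*Proof.* Let $p_i$ and $v_i$, for $1\le i\le m$, be as in (5). Let $c$ be a center of $\tau$ satisfying (2), and put
$$s_i=d(c,p_i)^2-d(c,\mathcal P)^2 .$$
Then $s_i\ge0$, and $s_i\ge\delta^2$ if $p_i\notin\tau$. It is therefore enough to prove that $\sum_is_i<\delta^2$.

Every $q\in\tau\cap B(4\rho)$ satisfies $|c-q|\le\rho$ by (4), so $|c-y|\le\rho$ by convexity. Together with (5), this shows that consecutive points of the sequence $p_i,v_i,y,c,q$ are at most $\rho$ apart. All of them lie in $U_o$. Since $p_i$ is a closest site of $v_i$,
$$\begin{aligned}
s_i&\le d(c,p_i)^2-d(c,q)^2+d(v_i,q)^2-d(v_i,p_i)^2\\
&\le|c-p_i|^2-|c-q|^2+|v_i-q|^2-|v_i-p_i|^2+E\\
&=2\langle v_i-c,\;p_i-q\rangle+E,
\end{aligned}\tag{6}$$
where (1) allows us to take $E=(9+1+9+1)(\psi^2-1)\rho^2=20(\psi^2-1)\rho^2$.

The last line of (6) is affine in $q$, so the inequality remains true with $y$ in place of $q$. We sum it over $i$. Let $\bar v$ be the mean of the $v_i$. Using first $\sum_i(p_i-y)=0$ and then $\sum_i(v_i-\bar v)=0$, we find
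$$\sum_i\langle v_i-c,\,p_i-y\rangle=\sum_i\langle v_i-\bar v,\,p_i-y\rangle=\sum_i\langle v_i-\bar v,\,p_i-\bar v\rangle\le\rho\sum_i|v_i-\bar v| ,$$
where the last step uses (5). The center $c$ has dropped out, which is why no stability estimate for Voronoi vertices is needed.

By the Cauchy–Schwarz inequality,
$$\Bigl(\sum_i|v_i-\bar v|\Bigr)^2\le m\sum_i|v_i-\bar v|^2=\sum_{i<j}|v_i-v_j|^2\le\frac{n(n+1)}2\,h^2 ,\tag{7}$$
because the $v_i$ either coincide or are at most $n+1$ vertices of a canvas simplex. Therefore
$$\sum_is_i\le\sqrt{2n(n+1)}\,h\rho+(n+2)E,$$
which is less than $\delta^2$ by (3). ∎

### 5.3 Conclusion

*Proof of Theorem 4.1.* We first show:

> $(\ast)$ A simplex of either complex that has an admissible vertex is a face of a full simplex of $\mathrm{Del}_g(\mathcal P)$.

Apply the two lemmas at that vertex. If the simplex has at most $n+2$ vertices, Lemma 5.2 covers its barycenter by a full Delaunay simplex, and Lemma 5.3 makes it a face of the latter. In particular it cannot have exactly $n+2$ vertices. Passing to faces shows that it cannot have more either. This proves $(\ast)$, and shows that every discrete simplex containing $o$ is in $\mathrm{Del}_g(\mathcal P)$.

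For the converse it suffices, by $(\ast)$, to consider a full simplex $\tau\in\mathrm{Del}_g(\mathcal P)$ containing $o$. By Lemma 5.2, its barycenter lies in the convex hull of a discrete simplex $\sigma\subseteq B(4\rho)$. The vertices of $\sigma$ are admissible, so by $(\ast)$ it is a face of a Delaunay $n$-simplex $\tau'$. Lemma 5.3, applied to $\tau$ and $\tau'$, gives $\tau\subseteq\tau'$. Thus $\tau=\tau'$ and $\sigma\subseteq\tau$. The barycenter of a full simplex is not in the convex hull of any proper face, so $\tau=\sigma\in\mathrm{Del}^{\mathrm d}_g(\mathcal P)$. ∎

## 6 Extensions of the theorem

**Approximate distances.** Suppose that the color $p$ of each canvas vertex $v$ only satisfies $d_g(v,p)<\varepsilon$ and $d_g(v,p)^2\le d_g(v,\mathcal P)^2+a$. The only change is an extra term $a$ in (6) when $\sigma$ is discrete. The theorem therefore holds with $\delta^2-(n+1)a$ in place of $\delta^2$ in the definition of $\ell_p$.

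**Manifolds.** On a Riemannian manifold without boundary, let $U_p$ be a coordinate ball of radius $6\varepsilon$ centered at $p$, on which the distortion between $d_g$ and the coordinate distance is at most $\psi_p$. Require the canvas simplices that meet the concentric ball of radius $5\varepsilon$ to lie in $U_p$ and to have coordinate diameter at most $\ell_p/2$. The proof is unchanged. Both lemmas take place in one chart and do not need straight canvas simplices, and only the inclusion $\sigma\subseteq\tau'$ is carried from one chart to another.

**Cells as point sets.** If the discrete cells are regarded as closed subsets of $\Omega$, their nerve may be larger than the witnessed complex. It still equals $\mathrm{Del}_g(\mathcal P)$ if the bound on the canvas edges is halved. Indeed, for a simplex of this nerve, the $v_i$ lie within $h/2$ of a common point. Hence (5) holds, and (7) is replaced by $\sum_i|v_i-\bar v|\le(n+2)h/2$. Since $\frac98(n+2)<2\max(n,4)$, Lemma 5.3 and $(\ast)$ apply to the nerve.

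## Appendix A. Comparison with the published constants

### A.1 The eigenvalue factor

The bound in [5, Theorem 5.1] is
$$e_{\mathcal C}<\min_p\Bigl[\min_i\sqrt{\lambda_i}\;\min\{\mu/3,\ \ell_0/2\}\Bigr].$$
Shrink the domain, the sites and the canvas by a factor $t$, and multiply the metric by $t^2$. This is an isometry, so both complexes, the distortion and the values $\varepsilon,\mu,\delta,\ell_0$ are unchanged. However, $e_{\mathcal C}$ is divided by $t$ and the bound is multiplied by $t$. Any canvas, however coarse, would thus qualify for large $t$.

The purpose of the factor in [5, Appendix H.1] is to make the canvas edges short in the metric $g(p)$. The factor that does so is $\min_i(1/\sqrt{\lambda_i})$.

### A.2 The length $\ell_0$

The proofs in [5] measure the distortion $\psi$ on a neighborhood of unspecified radius that contains the Delaunay balls being compared. We take this neighborhood to be $U_p$. For $n\ge2$, Lemmas E.13, E.14, E.16 and H.3 of [5] set
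$$\ell_0=\frac{\delta_0^2}{4\psi\varepsilon}-2\chi,\qquad \delta_0^2\le\frac{\delta^2-4\varepsilon\chi}{\psi^2},\qquad \chi=\frac{8\psi^3(\psi^2-1)\,\varepsilon^2/\mu}{\bigl(\sqrt{1+u}-\sqrt{1-u}\bigr)\sin^{n-2}(\varphi_0/2)} ,$$
where $\mu\le\varepsilon$, $u=\mu/(2\psi^2\varepsilon)\le\frac12$ and $0<\varphi_0\le\arcsin\frac18$. Hence $\chi\ge15\cdot7^{n-2}(\psi^2-1)\varepsilon$. Whenever $\ell_0>0$, it follows that
$$\ell_0\le\frac{\delta^2-12\varepsilon\chi}{4\varepsilon}\le\frac{\delta^2-180\cdot7^{n-2}(\psi^2-1)\varepsilon^2}{4\varepsilon}\le\frac{\max(n,4)}4\,\ell_p .$$
This is the comparison announced in Remark 4.2. It also shows that our condition $\ell_p>0$ on the distortion is weaker than the condition $\ell_0>0$ of [5] in every dimension.

## Appendix B. Dependence on the dimension

For the Euclidean metric and $n\ge4$, Theorem 4.1 allows $e_{\mathcal C}\le\delta^2/(2n\varepsilon)$. The following example shows that this bound is within a factor $2$ of the best possible.

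**Proposition B.1.** *Let $n\ge3$ and $\kappa>1/\sqrt{2n(n-1)}$. There exist a $\delta$-power protected $(\varepsilon,\mu)$-net of Euclidean $\mathbb R^n$ and a canvas with $e_{\mathcal C}<\min\{\mu/16,\ \kappa\delta^2/\varepsilon\}$ that witnesses a simplex which is not Delaunay.*

*Proof.* We work in the torus $\mathbb R^n/(10\mathbb Z)^n$ and lift the result to $\mathbb R^n$. Fix $\varepsilon\in(1,2)$ with $\varepsilon<\kappa\sqrt{2n(n-1)}$.

**The sites.** Let $q_1,\dots,q_n$ be the vertices of a regular simplex inscribed in the unit sphere of $\mathbb R^{n-1}\times\{0\}$. For small $t\ge0$, put
$$a_\pm=(0,\dots,0,\pm\sqrt{1-t}),\qquad S_t=\{q_1,\dots,q_n,a_+,a_-\}.$$
Any $n+1$ of these points are affinely independent. For every $x\in\mathbb R^n$,
$$\frac1n\sum_i|x-q_i|^2-\frac12\bigl(|x-a_+|^2+|x-a_-|^2\bigr)=t .\tag{8}$$

Complete $S_0$ to an $\varepsilon$-sample $\mathcal P_0$ by adding finitely many points in general position outside the closed unit ball. Then $S_0$ is the only Delaunay simplex of $\mathcal P_0$ with more than $n+1$ vertices. Let $\mathcal P_t$ be obtained by replacing $S_0$ with $S_t$. For small $t>0$ it is an $(\varepsilon,\mu)$-net, with $\mu$ independent of $t$.

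By (8), the simplex $\{q_1,\dots,q_n\}$ is not Delaunay in $\mathcal P_t$. A Delaunay $n$-simplex contained in $S_t$ therefore omits some $q_i$. By (8) again, the squared distance from its center to $q_i$ exceeds its squared radius by exactly $nt$. For every other pair formed by a Delaunay $n$-simplex and a site outside it, this excess stays bounded away from zero as $t\to0$, by compactness and the choice of $\mathcal P_0$. So for small $t$, the set $\mathcal P_t$ is $\delta$-power protected whenever $\delta^2<nt$, with strict inequality in (2).

**The canvas.** For $s$ slightly larger than $t/2$, the only closest site of $sq_i$ is $q_i$, since $(1-s)^2<s^2+1-t$. The simplex $T$ with vertices $sq_1,\dots,sq_n$ has edge length $L=s\sqrt{2n/(n-1)}$.

Take a triangulation of the torus that has $T$ as a face. As long as some edge is longer than $L$, subdivide the triangulation at the midpoint of a longest edge. Each new edge is at most $\sqrt3/2$ times as long as the edge removed, so the process stops. It never alters $T$. The resulting canvas has $e_{\mathcal C}=L$ and witnesses $\{q_1,\dots,q_n\}$.

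As $s\to t/2$ and $\delta^2\to nt$, the ratio $L/\delta^2$ tends to $1/\sqrt{2n(n-1)}$, which is less than $\kappa/\varepsilon$. Finally, $L<\mu/16$ when $t$ is small. ∎

Rescaling makes $\varepsilon$ as small as desired. The Euclidean value $\ell_0/2=\delta^2/(8\varepsilon)$ of [5, Theorem 5.1] is thus too large for $n\ge7$, and the bound $\delta^2/(64\varepsilon)$ of [5, Theorem 6.1] is too large for $n\ge46$.
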